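# Sharp rates for the semi-classical limit in a semiconductor full quantum hydrodynamic model with non-flat doping profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast global solutions of the one-dimensional full quantum hydrodynamic model converge to those of the classical model as the scaled Planck constant $\varepsilon$ tends to zero. Hu and Zhang bounded the $H^1$ error, uniformly in time, by $C\varepsilon^{\gamma}$ with an unspecified $\gamma\le 1/4$. In the same setting we prove the bound $C\varepsilon^{2/3}$. For fixed initial data the rate improves to $\varepsilon^{2(1+\alpha)/3}$ when the doping profile is $\alpha$-Hölder continuous with $\alpha\le1/2$, and to $\varepsilon$ when it has bounded variation. We prove matching lower bounds for all three rates. No flatness of the doping profile and no additional compatibility condition are required.

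## 1. Introduction

Electron transport in very small semiconductor devices is affected both by carrier heating and by quantum effects. The full quantum hydrodynamic (FQHD) model, which goes back to Gardner [8], accounts for both. On $\Omega=(0,1)$, in the normalization of [9], it reads

$$
\begin{cases}
n_t+j_x=0,\\
j_t+\Big(\dfrac{j^2}{n}+n\theta\Big)_x-\varepsilon^2n\Big[\dfrac{(\sqrt n)_{xx}}{\sqrt n}\Big]_x=n\phi_x-j,\\
n\theta_t+j\theta_x+\dfrac23n\theta\Big(\dfrac jn\Big)_x-\dfrac23\theta_{xx}-\dfrac{\varepsilon^2}{3}\Big[n\Big(\dfrac jn\Big)_{xx}\Big]_x=\dfrac{j^2}{3n}-n(\theta-\theta_L),\\
\phi_{xx}=n-D(x).
\end{cases}\tag{1.1}
$$

The unknowns are the density $n$, the current $j$, the temperature $\theta$ and the potential $\phi$. The lattice temperature $\theta_L$ is a positive constant, and the doping profile $D\in C(\overline\Omega)$ is positive. Setting $\varepsilon=0$ gives the classical full hydrodynamic model.

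Nishibata and Suzuki studied non-flat doping profiles for the isothermal quantum model, including its semi-classical limit [11], and for the classical heat-conductive model [12]. Hu and Zhang [9] then established stability and the semi-classical limit for (1.1). Their paper is the closest to the present one. In $\mathbb R^3$, Pu and Guo [13] treated the semi-classical limit of a viscous model, and Ra and Hong [14] the relaxation limits of the FQHD model. Related singular limits have been justified for the Euler–Korteweg system [1, 2], the Navier–Stokes–Korteweg system [10] and the quantum drift-diffusion model [4]. To our knowledge, the rate obtained in [9] has remained the best one for the problem below.

We write $U=(n,j,\theta)$ and prescribe

$$
U|_{t=0}=U_0=(n_0,j_0,\theta_0),\qquad (n,\theta,\phi)|_{x=0}=(n_l,\theta_l,0),\qquad (n,\theta,\phi)|_{x=1}=(n_r,\theta_r,\phi_r),\tag{1.2}
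$$

with positive constants $n_l,n_r,\theta_l,\theta_r,\phi_r$. For $\varepsilon>0$ we also impose $(\sqrt n)_{xx}=0$ on $\partial\Omega$. Put

$$\delta:=|n_l-n_r|+|\theta_l-\theta_L|+|\theta_r-\theta_L|+|\phi_r|.$$

We call $U_0\in H^4\times H^3\times H^2$ *admissible* if $n_0$ and $\theta_0-j_0^2/n_0^2$ are positive on $\overline\Omega$, if $n_0$ and $\theta_0$ take the boundary values (1.2), and if $j_{0x}=(\sqrt{n_0})_{xx}=0$ on $\partial\Omega$.

The norms of $L^2(\Omega)$, $H^l(\Omega)$ and $L^\infty(\Omega)$ are denoted by $\|\cdot\|$, $\|\cdot\|_l$ and $|\cdot|_0$. We abbreviate $C^k([0,\infty);H^l)$ to $C^k(H^l)$. Unless stated otherwise, the positive constants $c,C$ depend only on $n_l$, $\theta_L$ and $|D|_0$. For $\varepsilon\ge0$, the distance to a stationary solution $\tilde U^\varepsilon$ is measured by

$$d_\varepsilon(U):=\|U-\tilde U^\varepsilon\|_2+\varepsilon\|\partial_x^3(n-\tilde n^\varepsilon,j)\|+\varepsilon^2\|\partial_x^4(n-\tilde n^\varepsilon)\|.$$

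We use the following two known results without reproving them.

**Lemma 1.1** (The limit problem, [12]; see [9, Lemmas 1.1–1.2]). *Let $\varepsilon=0$ and let $\delta$ be small. There is a stationary solution with*
$$\tilde n^0\ge c,\qquad \|\tilde n^0\|_2\le C,\qquad |\tilde j^0|+\|\tilde\theta^0-\theta_L\|_3\le C\delta.$$
*If $U_0$ is admissible and $d_0(U_0)$ is small, there is a unique global solution $(U^0,\phi^0)$ with*
$$n^0,j^0\in C(H^2)\cap C^1(H^1),\quad n^0\in C^2(L^2),\quad \theta^0\in C(H^2)\cap C^1(L^2)\cap H^1_{loc}(H^1),$$
*and $d_0(U^0(t))\le Cd_0(U_0)e^{-ct}$.*

**Lemma 1.2** (The quantum problem, [9, Theorems 1.3–1.5]). *Let $\varepsilon>0$ and $\delta$ be small. There is a stationary solution with $\|\tilde U^\varepsilon\|_2+\varepsilon\|\partial_x^3\tilde n^\varepsilon\|\le C$, and*
$$\|\tilde U^\varepsilon-\tilde U^0\|_2+\|(\varepsilon\partial_x^3\tilde n^\varepsilon,\varepsilon^2\partial_x^4\tilde n^\varepsilon)\|\to0\quad\text{as }\varepsilon\to0.\tag{1.3}$$
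*If $U_0$ is admissible and $d_\varepsilon(U_0)$ is below a threshold independent of $\varepsilon$, there is a unique global solution $(U^\varepsilon,\phi^\varepsilon)$ in the class of [9]. It has the regularity listed in Lemma 1.1, together with $n^\varepsilon\in C(H^4)\cap C^1(H^2)$ and $j^\varepsilon\in C(H^3)$. Moreover $d_\varepsilon(U^\varepsilon(t))\le Cd_\varepsilon(U_0)e^{-ct}$.*

Both solutions therefore exist, with the same data, when

$$\varepsilon+\delta+d_0(U_0)+d_\varepsilon(U_0)\le\kappa\tag{1.4}$$

and $\kappa$ is small. By (1.3), a fixed admissible $U_0$ with $\delta+2d_0(U_0)<\kappa$ satisfies (1.4) for all small $\varepsilon$. Such data exist when $\delta<\kappa$, because $\tilde U^0$ is an $H^2$ limit of admissible data. We study the error

$$\mathcal E(\varepsilon):=\sup_{t\ge0}\Big(\|(U^\varepsilon-U^0)(t)\|_1+\|(\phi^\varepsilon-\phi^0)(t)\|_3\Big).$$

In this setting, [9, Theorem 1.6] bounds the error at time $t$ by $Ce^{Ct}\varepsilon^{1/2}$. From this it deduces $\mathcal E(\varepsilon)\le C\varepsilon^\gamma$ for some $\gamma\in(0,1/4]$.

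Our estimate is expressed through Peetre's $K$-functional [3],

$$K_h(f):=\inf\{\|f-\varphi\|+h\|\varphi\|_1:\ \varphi\in H^1_0(\Omega)\}.$$

**Theorem 1.3** (Semi-classical limit of the global solutions). *There are $\kappa,C>0$ such that, for every admissible $U_0$ satisfying (1.4),*

$$\mathcal E(\varepsilon)\le C\varepsilon+C\varepsilon^{2/3}\big[K_h(D)+K_h(n_{0xx})+K_h(j_{0xx})\big],\qquad h:=\varepsilon^{2/3}.\tag{1.5}$$

*In particular:*

*(i) $\mathcal E(\varepsilon)\le C\varepsilon^{2/3}$. If $D$ and $U_0$ are fixed, then $\mathcal E(\varepsilon)=o(\varepsilon^{2/3})$.*

*(ii) If $D\in C^\alpha(\overline\Omega)$ with $0<\alpha\le\frac12$, then $\mathcal E(\varepsilon)\le C\big(1+\|D\|_{C^\alpha}+\|(n_0,j_0)\|_3\big)\varepsilon^{2(1+\alpha)/3}$.*

*(iii) If $D$ has bounded variation, then $\mathcal E(\varepsilon)\le C\big(1+\mathrm{TV}(D)+\|(n_0,j_0)\|_3\big)\varepsilon$.*

Part (iii) covers $n^+$–$n$–$n^+$ diodes, however steep their junctions are.

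To state the lower bounds, let $\phi_0$ be the initial potential and put

$$
\begin{aligned}
\mathcal B(U_0):=\Big[&\Big(\frac{j_0^2}{n_0}\Big)_{xx}+\theta_0n_{0xx}+\Big(2n_{0x}+\frac32n_0j_0\Big)\theta_{0x}-(n_0\phi_{0x})_x\\
&+n_0^2\theta_0\Big(\frac{j_0}{n_0}\Big)_x-\frac{j_0^2}2+\frac32n_0^2(\theta_0-\theta_L)\Big]_{x=0}.
\end{aligned}
$$

This is the value that the limit equations assign to $n_{tt}-\frac32n^2\theta_t$ at $(t,x)=(0,0)$. The condition $\mathcal B(U_0)\neq0$ defines an open dense subset of the admissible data. For density, first add a small constant to $j_0$ and then vary $\theta_{0x}(0)$.

**Theorem 1.4** (Optimality of the rates). *Fix $D$, the boundary data, and an admissible $U_0$ with $\delta+2d_0(U_0)<\kappa$. The following bounds hold for all small $\varepsilon$, with a constant $c_*>0$ that depends on these data but not on $\varepsilon$.*

*(i) There are admissible data $U_0^\varepsilon$ satisfying (1.4) for which $\mathcal E(\varepsilon)\ge c_*\varepsilon^{2/3}$.*

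*(ii) Suppose $D=D_*+d\sum_{k\ge1}2^{-k\alpha}\cos(2^kx)$, where $D_*\in H^1$, $d\ne0$ and $0<\alpha\le\frac12$. Then $\mathcal E(\varepsilon)\ge c_*\varepsilon^{2(1+\alpha)/3}$ for the fixed data $U_0$.*

*(iii) If $\mathcal B(U_0)\ne0$, then $\mathcal E(\varepsilon)\ge c_*\varepsilon$ for the fixed data $U_0$.*

Letting $\alpha\to0$ in (ii) shows that no exponent above $2/3$ is valid for all continuous doping profiles, even with fixed smooth data. For a profile of bounded variation and generic fixed data, the error is exactly of order $\varepsilon$.

We now describe the ideas of the proofs. In unit time, the Bohm potential shifts the phase of a wave of frequency $k$ by about $\varepsilon^2k^3$. This singles out the scale $h=\varepsilon^{2/3}$, and we compare the quantum solution with the limit solution smoothed at that scale. The smoothing is done in time, since this preserves the boundary conditions and never differentiates $D$. An elliptic corrector then absorbs the fourth order term and restores the quantum boundary condition. The damping is kept in every estimate, so no factor $e^{Ct}$ appears. For the lower bounds, we average the error equation over tubes of width $h$ around characteristics.

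Several tools are borrowed. Smoothing at a parameter-dependent scale is in the spirit of Bona and Smith [5]. The same balance of regularity against dispersion is classical for difference schemes [6]. The commutator identity (3.10) is of the type used by Constantin, E and Titi [7]. The unknown $\sqrt n$, the elimination of $\theta_{xx}$ and the electric field multiplier follow [9, 11, 12]. Density correctors for dispersive boundary layers also appear in [1, 4].

Section 2 establishes the time regularity of the limit solution. Theorem 1.3 is proved in Section 3 and Theorem 1.4 in Section 4. The Appendix treats an auxiliary linear problem.

## 2. Regularity of the limit solution

From now on (1.4) is assumed. The number $\kappa$ will be decreased finitely many times, and $c,C$ do not depend on it. We drop the superscript $0$ from the limit solution and set

$$w=\sqrt n,\qquad u=j/n,\qquad S=\theta-u^2,\qquad b=1+n\theta.$$

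The corresponding quantum quantities carry the superscript $\varepsilon$. We also put

$$h=\varepsilon^{2/3}\le\tfrac14,\qquad \omega=h^{1/2}+K_h(D)+K_h(n_{0xx})+K_h(j_{0xx}).$$

Then $\varepsilon\le h\omega$, and (1.5) says that $\mathcal E\le Ch\omega$. Finally,

$$\Delta_\tau f(t):=f(t+\tau)-f(t),\qquad [f]_p:=\sup_{T\ge0}\Big(\int_T^{T+1}\|f(t)\|^p\,dt\Big)^{1/p}.$$

The last notation is also used for functions of $t$ alone. Note that $\int_0^te^{-c(t-s)}\|f(s)\|ds\le C[f]_1$.

### 2.1. Reformulation of the problem

By Lemmas 1.1 and 1.2, both $U(t)$ and $U^\varepsilon(t)$ stay within $C\kappa$ of $\tilde U^0$ in $H^2$. Subtracting the stationary limit equations from the transient ones bounds $\|j_t\|_1$ and $\|\theta_t\|$ by $C\kappa$. We also have

$$u_x=-\frac{2(w_t+uw_x)}w,\qquad u_t=-uu_x-u-\theta_x-\Big(\frac{2\theta w_x}w-\phi_x\Big).\tag{2.1}$$

Consequently, for all $t\ge0$,

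$$
\begin{gathered}
n,\ n^\varepsilon,\ \theta,\ S\ge c,\qquad \|(n,n^\varepsilon,\phi,\phi^\varepsilon)\|_2+\varepsilon\|(n^\varepsilon,j^\varepsilon)\|_3\le C,\\
\|(n^\varepsilon-n,\,u,\,u^\varepsilon,\,\theta-\theta_L,\,\theta^\varepsilon-\theta_L)\|_2\le C\kappa,\\
\|(w_t,\,w^\varepsilon_t,\,u_t,\,2\theta w_x/w-\phi_x)\|_1+\|(w_{tt},\theta_t)\|\le C\kappa.
\end{gathered}\tag{2.2}
$$

Differentiate the momentum equation in $x$ and use $(j^2/n)_{xx}=2uj_{xx}-u^2n_{xx}+2nu_x^2$. Then divide by $2w$ and eliminate $\theta_{xx}$ by the energy equation. With

$$Y:=(w,u,\theta,\phi_x,w_t,w_x,\theta_x),$$

the result is

$$w_{tt}+2uw_{tx}-Sw_{xx}+bw_t=\tfrac34w^3\theta_t+\tfrac12wD+G(Y),\tag{2.3}$$

where

$$G=\frac{3(w_t+uw_x)^2+\theta w_x^2}{w}+w_x(2\theta_x-\phi_x-w^2\theta u)+\frac{w^3}4\big(3u\theta_x+3(\theta-\theta_L)-u^2-2\big).$$

The quantum solution satisfies the same equation with $\frac{\varepsilon^2}2w^\varepsilon_{xxxx}$ added on the left and $\varepsilon^2Q$ added on the right. Here

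$$Q=\frac{(w^\varepsilon_{xx})^2}{2w^\varepsilon}-\frac{w^\varepsilon}4(n^\varepsilon u^\varepsilon_{xx})_x,\qquad \varepsilon^2\|Q\|\le C\varepsilon.\tag{2.4}$$

Although $w_x$ need not be small, (2.2) shows that two partial derivatives of $G$ are:

$$\|(G_{w_t},G_{w_x})\|_1\le C\kappa.\tag{2.5}$$

The initial temperature is only in $H^2$, so derivatives of $\theta_t$ may be singular at $t=0$. We keep track of them through

$$\beta(t):=\kappa+\|\theta_t\|_1,\qquad \beta_1(t):=1+\|\theta_t\|_1^{1/2}\|\theta_t\|_2^{1/2}\ \ge\beta(t).$$

**Lemma 2.1.** *For $T\ge0$ and $0<\tau\le1$,*
$$[\beta]_2\le C\kappa,\qquad \int_T^{T+\tau}\beta_1\,dt\le C\tau^{1/4},\qquad [\Delta_\tau\theta_{tx}]_1\le C\tau^{1/2}.$$

*Proof.* The function $\vartheta=\theta_t$ vanishes on $\partial\Omega$. By (2.2) it solves
$$n\vartheta_t-\tfrac23\vartheta_{xx}=k,\qquad \|k\|\le C\kappa(1+\|\vartheta_x\|).$$
Testing with $\vartheta$ and using $\|\vartheta\|\le C\kappa$ gives the first estimate.

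On $[T,T+2]$ write $\vartheta=\vartheta_1+\vartheta_2$, where $\vartheta_1$ solves the homogeneous equation and $\vartheta_2(T)=0$. Put $s=t-T$. Test the equation of $\vartheta_2$ with $\vartheta_{2t}$. Test that of $\vartheta_1$ with $\vartheta_1$ and with $s\vartheta_{1t}$, and test its time derivative with $s^2\vartheta_{1t}$. Since $|n_t|_0\le C$, these computations, performed on Galerkin approximations, give

$$\int_0^2\Big(\|\vartheta_{2t}\|^2+\|\vartheta_2\|_2^2+\|\vartheta_1\|_1^2+s\|\vartheta_1\|_2^2+s^2\|\vartheta_{1tx}\|^2\Big)ds\le C.$$

The second estimate follows from Hölder's inequality with exponents $4,4,2$, applied to $\|\vartheta\|_1^{1/2}\cdot(s^{1/2}\|\vartheta\|_2)^{1/2}\cdot s^{-1/4}$.

For the third, $\|\Delta_\tau\vartheta_{2x}\|^2\le\|\Delta_\tau\vartheta_2\|\,\|\Delta_\tau\vartheta_{2xx}\|$ yields $\int_0^1\|\Delta_\tau\vartheta_{2x}\|^2ds\le C\tau$. Moreover,

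$$\int_0^1\|\Delta_\tau\vartheta_{1x}\|\,ds\le2\int_0^{2\tau}\|\vartheta_{1x}\|\,ds+\tau\int_\tau^2\|\vartheta_{1tx}\|\,ds\le C\tau^{1/2}.\qquad\square$$

By a *smooth expression* we mean a function $\Lambda(x,Y(t,x))$ with $\Lambda$ smooth for $w>0$, $\theta>u^2$. By (2.1), $u_x$, $u_t$ and $S_x$ are examples. Since $\|Y\|_1\le C$ and $\|Y_t\|\le C\beta$, every smooth expression satisfies

$$\|\Lambda\|_1\le C,\qquad\|\Lambda_t\|\le C\beta,\qquad\|\Delta_\tau\Lambda\|\le C\tau^{1/2}.\tag{2.6}$$

In addition $\|(u_t,S_t,b_t)\|_1\le C\beta$, and so $|\Delta_\tau(u,S)|_0\le C\kappa\tau^{1/2}$.

### 2.2. A linear estimate

**Lemma 2.2.** *Let $0\le\nu\le1$, and let $(\psi,\eta)$ be a strong solution for $t\geq s$ of*
$$\psi_t=\eta+g,\qquad \eta_t+2u\eta_x-S\psi_{xx}+\nu\psi_{xxxx}+b\eta=f_0+f+k_x,$$
*with $\psi=\eta=\nu\psi_{xx}=0$ on $\partial\Omega$. Put*
$$N=\|(\eta,\psi_x,\sqrt\nu\,\psi_{xx},k)\|,\qquad \ell=\|(f,g_x,\sqrt\nu\,g_{xx},k,k_t)\|,$$
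*and assume $\|f_0\|\le C\beta N$. Then*
$$N(t)\le Ce^{-c(t-s)}N(s)+C\int_s^te^{-c(t-\tau)}\ell(\tau)\,d\tau.$$

*Proof.* Multiplying the second equation by $\eta$ and by $\psi$ gives

$$
\begin{aligned}
&\frac d{dt}\int\Big[\frac{\eta^2+S\psi_x^2+\nu\psi_{xx}^2}2+k\psi_x\Big]+\int b\eta^2\\
&\quad=\int\Big[u_x\eta^2+\frac{S_t}2\psi_x^2-S_x\psi_x\eta+(f_0+f)\eta+(S\psi_x+k)g_x+\nu\psi_{xx}g_{xx}+k_t\psi_x\Big],\\
&\frac d{dt}\int\eta\psi+\int(S\psi_x^2+\nu\psi_{xx}^2)\\
&\quad=\int\big[\eta(\eta+g)+2\eta(u\psi)_x-S_x\psi_x\psi-b\eta\psi+(f_0+f)\psi-k\psi_x\big].
\end{aligned}
$$

For a small fixed $\mu>0$, the functional
$$y=\int\Big[\tfrac12(\eta^2+S\psi_x^2+\nu\psi_{xx}^2)+k\psi_x+\mu\eta\psi+\mu^{-1}k^2\Big]$$
is equivalent to $N^2$. The two identities and the Poincaré inequality give $y'+cy\le C\beta y+C\ell\sqrt y$. Since $\int_s^t\beta\le C\kappa(1+t-s)$, Gronwall's inequality concludes the proof. $\square$

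### 2.3. Time regularity

We need some elementary properties of $K_h$. Directly from the definition,

$$K_h(f)\le\|f\|,\qquad \lim_{h\to0}K_h(f)=0,\qquad K_h(af)\le C\|a\|_1K_h(f).\tag{2.7}$$

Taking for $\varphi$ a mollification of $f\mathbf 1_{(h,1-h)}$ at scale $h$ gives
$$K_h(f)\le Ch^{1/2}|f|_0+C\sup_{|s|\le h}\|f(\cdot+s)-f\|_{L^2(h,1-h)}.$$
Hence, for $0<\alpha\le\frac12$,

$$
\begin{gathered}
K_h(f)\le Ch^\alpha\|f\|_{C^\alpha},\qquad K_h(f)\le Ch^{1/2}\big(|f|_0+\mathrm{TV}(f)\big),\\
K_h(f)\le Ch^{1/2}\|f\|^{1/2}\|f\|_1^{1/2}.
\end{gathered}\tag{2.8}
$$

Now set
$$v=w_t,\qquad g=\tfrac34w^3\theta_t,\qquad P=w_{tt}-g,\qquad F=\tfrac12wD+G(Y)-bw_t.$$
Subtracting $g$ from $w_{tt}$ avoids the appearance of $\theta_{tt}$ below. Equation (2.3) becomes

$$P+2uv_x-Sw_{xx}=F.\tag{2.9}$$

Differentiate (2.9) in $t$ and use it again to eliminate $w_{xx}$. In the sense of distributions,

$$v_t=P+g,\qquad P_t+2uP_x-Sv_{xx}+bP-a_0v_x=a_1P+a_2v_x+f,\tag{2.10}$$

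where

$$a_0=G_{w_x}-2u_t-\frac{4u^2u_t}S,\qquad a_1=G_{w_t}+\frac{S_t}S,\qquad a_2=\frac{2u\theta_t}S,$$

$$
\begin{aligned}
f={}&\tfrac12vD-S_tF/S-2ug_x+(G_{w_t}-b)g-b_tv\\
&+G_{\theta_x}\theta_{tx}+G_ww_t+G_uu_t+G_\theta\theta_t+G_{\phi_x}\phi_{tx}.
\end{aligned}
$$

By (2.2), (2.5) and (2.6),

$$\|a_0\|_1\le C\kappa,\qquad \|a_{0t}\|+\|(a_1,a_2)\|_1\le C\beta,\qquad a_2|_{\partial\Omega}=0.\tag{2.11}$$

Both $f$ and $g_x$ have the form $f_1+f_2D+f_3\theta_{tx}$, with $\|(f_1,f_2)\|_1\le C\beta$ and $\|f_3\|_1\le C$. Thus (2.7) and (2.8) give

$$\|(f,g_x)\|\le C\beta,\qquad |(f,g_x)|_0\le C\beta_1,\qquad K_h(f)+K_h(g_x)\le C\beta_1\omega.\tag{2.12}$$

At $t=0$, up to terms bounded by $C$ in $H^1$,

$$v_x\simeq-\frac{j_{0xx}}{2w},\qquad P\simeq\frac{n_0D+Sn_{0xx}+2uj_{0xx}}{2w}.\tag{2.13}$$

Let $\mathcal H_1=H^1_0\times L^2$ and $\mathcal H_2=(H^2\cap H^1_0)\times H^1_0$. The next lemma is proved in the Appendix.

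**Lemma 2.3.** *The linear system*
$$\psi_t=\eta,\qquad \eta_t+2u\eta_x-S\psi_{xx}+b\eta-a_0\psi_x=0$$
*has an evolution operator $\Sigma(t,s)$ whose norms on $\mathcal H_1$ and $\mathcal H_2$ are at most $Ce^{-c(t-s)}$. Moreover $\|\Sigma(t,s)-I\|_{\mathcal H_2\to\mathcal H_1}\le C(t-s)$. Every $C(\mathcal H_1)$ solution with a source in $L^1_{loc}(\mathcal H_1)$ is given by Duhamel's formula.*

On $\mathcal H_1$ we use the norm
$$\mathbf K(W):=\inf_{W'\in\mathcal H_2}\big(\|W-W'\|_{\mathcal H_1}+h\|W'\|_{\mathcal H_2}\big).$$
If $\varphi\in H_0^1$ approximates $\psi_x$, then $\int_0^x(\varphi-\int_0^1\varphi)$ approximates $\psi$. Therefore

$$\mathbf K(\psi,\eta)\le C\big(K_h(\psi_x)+K_h(\eta)\big).\tag{2.14}$$

**Proposition 2.4.** *Let $W=(v,P)$. For $t\ge0$, $0<\tau\le h$ and every smooth expression $\Lambda$,*

$$\mathbf K(W(t))+\|\Delta_\tau(P,w_{tx},w_{xx})(t)\|\le C\omega,\qquad[\Delta_\tau\Lambda_t]_1\le C\omega.\tag{2.15}$$

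*Proof.* By (2.11), the operator $\mathcal A(\psi,\eta)=(0,a_1\eta+a_2\psi_x)$ has norm at most $C\beta$ on both $\mathcal H_1$ and $\mathcal H_2$. The same bound therefore holds for $\mathbf K$. Duhamel's formula and (2.12)–(2.14) give

$$\mathbf K(W(t))\le C\omega+C\int_0^te^{-c(t-s)}\big(\beta\,\mathbf K(W)+\beta_1\omega\big)ds\le C\omega+C\kappa\sup_{s\geq0}\mathbf K(W(s)).$$

The supremum is finite by (2.2), so it is at most $C\omega$. Applying Duhamel's formula on $[t,t+\tau]$, we get

$$\|\Delta_\tau W(t)\|_{\mathcal H_1}\le\|(\Sigma(t+\tau,t)-I)W(t)\|_{\mathcal H_1}+C\int_t^{t+\tau}\beta\le C\mathbf K(W(t))+C\tau^{1/2}\le C\omega.$$

The bound for $\Delta_\tau w_{xx}$ now follows from (2.9) and (2.6).

Next we check that $[\Delta_\tau Y_t]_1\le C\omega$. For $w_t$ and $u_t$ use (2.6), and for $\phi_{tx}$ use $\|\Delta_\tau\phi_{tx}\|\le C\|\Delta_\tau n_t\|$. For $\theta_t$ and $\theta_{tx}$ use Lemma 2.1. For $w_{tx}$ and $w_{tt}=P+g$ combine Lemma 2.1 with the bound just proved.

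Also $|\Delta_\tau Y|_0^2\le C\|\Delta_\tau Y\|\le C\int_t^{t+\tau}\beta$, so $[\,|\Delta_\tau Y|_0]_2\le C\tau^{1/2}$. The chain rule gives
$$\|\Delta_\tau\Lambda_t\|\le C\|\Delta_\tau Y_t\|+C\beta\,|\Delta_\tau Y|_0,$$
which proves the second estimate in (2.15). $\square$

## 3. Semi-classical limit

In this section we prove Theorem 1.3. Introduce the errors

$$(\mathcal N,\mathcal J,\Theta,\Phi,\mathcal U,e):=(n^\varepsilon-n,\ j^\varepsilon-j,\ \theta^\varepsilon-\theta,\ \phi^\varepsilon-\phi,\ u^\varepsilon-u,\ w^\varepsilon-w).$$

They all vanish at $t=0$, as does $e_t$. The functions $\mathcal N,\Theta,\Phi,e$ also vanish on $\partial\Omega$. Put

$$E:=\sup_{t\ge0}\|(\mathcal N,\mathcal J)(t)\|_1<\infty,\qquad\sigma:=\varepsilon+\kappa E+(\varepsilon E)^{1/2},\qquad\nu:=\frac{\varepsilon^2}2=\frac{h^3}2.$$

### 3.1. Basic estimate

**Lemma 3.1.** *We have*

$$\sup_{t\ge0}\|(\mathcal N,\mathcal J,\Theta)\|+[\Theta_x]_2\le C\varepsilon,\qquad\sup_{t\ge0}\|\Theta_x\|+[\Theta_t]_2\le C\sigma.\tag{3.1}$$

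*Proof.* Since $\mathcal J$ need not vanish on $\partial\Omega$, we work with $\mathcal V=\mathcal J-2u\mathcal N$, for which no boundary terms arise. Let $A=\|(\mathcal N,\mathcal V,\Theta,\Theta_x)\|$. By (2.2),
$$S\mathcal N_x-\phi_x\mathcal N=n(S\mathcal N/n)_x+O(\kappa)\mathcal N,\qquad n\,\mathcal U=\mathcal J-u^\varepsilon\mathcal N=\mathcal V+O(\kappa)\mathcal N.$$
The two quantum terms of (1.1) are $O(\varepsilon)$ in $L^2$. Subtracting the two systems therefore gives

$$\mathcal N_t+(\mathcal V+2u\mathcal N)_x=0,\qquad\Phi_{xx}=\mathcal N,\tag{3.2}$$

$$\mathcal V_t+n(S\mathcal N/n-\Phi)_x+(n\Theta)_x+\mathcal V=r_1,\tag{3.3}$$

$$n^\varepsilon\Theta_t+\tfrac23n\theta\,\mathcal U_x-\tfrac23\Theta_{xx}+n\Theta=r_2-\theta_t\mathcal N,\tag{3.4}$$

with $\|(r_1,r_2)\|\le C\kappa A+C\varepsilon$.

Multiply (3.3) by $\mathcal V/n$ and (3.4) by $3\Theta/(2\theta_L)$. By (3.2),

$$
\begin{aligned}
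\int\mathcal V\Big(\frac{S\mathcal N}n-\Phi\Big)_x&=\int\big(\mathcal N_t+(2u\mathcal N)_x\big)\Big(\frac{S\mathcal N}n-\Phi\Big)\\
&=\frac12\frac d{dt}\int\Big(\frac{S\mathcal N^2}n+\Phi_x^2\Big)+O(\beta\|\mathcal N\|^2).
\end{aligned}
$$

The coupling terms cancel to leading order, because

$$\int\frac{\theta}{\theta_L}n\,\mathcal U_x\Theta=-\int\frac{\mathcal V}n(n\Theta)_x+O(\kappa A^2).$$

Also $|\int\theta_t\mathcal N\Theta|\le C\kappa A^2$. Hence the functional
$$y_0=\int\Big[\frac{\mathcal V^2+S\mathcal N^2}{2n}+\frac{\Phi_x^2}2+\frac{3n^\varepsilon\Theta^2}{4\theta_L}\Big]$$
satisfies
$$y_0'+c\|(\mathcal V,\Theta,\Theta_x)\|^2\le C\beta y_0+C\kappa A^2+C\varepsilon A.$$

Multiplying (3.3) by $-\Phi_x/n$ and using $\|\Phi_{tx}\|\le\|\mathcal J\|$ gives

$$-\frac d{dt}\int\frac{\mathcal V\Phi_x}n+c\|\mathcal N\|^2\le C\|(\mathcal V,\Theta,\Theta_x)\|^2+C\varepsilon^2.$$

For a small fixed $\mu$, the functional $y=y_0-\mu\int\mathcal V\Phi_x/n$ is equivalent to $\|(\mathcal N,\mathcal J,\Theta)\|^2$ and satisfies $y'+cA^2\le C\beta y+C\varepsilon^2$. Since $y(0)=0$ and $[\beta]_1\le C\kappa$, the first estimate in (3.1) follows.

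For the second, rewrite (3.4) as
$$n^\varepsilon\Theta_t+\tfrac23\theta_L\mathcal J_x-\tfrac23\Theta_{xx}=r_3,\qquad\|r_3\|\le C(\varepsilon+\kappa E+\|\Theta_x\|).$$
Testing with $\Theta_t$ gives

$$\frac d{dt}\int\Big(\frac13\Theta_x^2-\frac23\theta_L\mathcal J\Theta_x\Big)+c\|\Theta_t\|^2\le C\|r_3\|^2+C\|\mathcal J_t\|\,\|\Theta_x\|.$$

By (3.3), $\|\mathcal J_t\|\le C(E+\varepsilon+\|\Theta_x\|)$. So the integral of the right side over any interval of length $2$ is at most $C\sigma^2$. For each $T\geq0$ there is $s\in[\max(T-1,0),T]$ with $\|\Theta_x(s)\|\le C\varepsilon$. Integrating from $s$ to any $t\in[T,T+1]$ completes the proof. $\square$

Subtracting (2.3) from its quantum version, we obtain

$$e_{tt}+2ue_{tx}-Se_{xx}+be_t+\nu w^\varepsilon_{xxxx}=\tfrac34(w^\varepsilon)^3\Theta_t+R+\varepsilon^2Q,\tag{3.5}$$

where

$$
\begin{aligned}
R={}&-2\,\mathcal Uw^\varepsilon_{tx}+(S^\varepsilon-S)w^\varepsilon_{xx}-(b^\varepsilon-b)w^\varepsilon_t\\
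&+\tfrac34\big((w^\varepsilon)^3-w^3\big)\theta_t+\tfrac12De+G(Y^\varepsilon)-G(Y).
\end{aligned}
$$

Since $|Y^\varepsilon-Y|_0\le C\kappa$, the derivatives $G_{w_t}$ and $G_{w_x}$ are $O(\kappa)$ on the whole segment from $Y$ to $Y^\varepsilon$. Together with (2.2) and (3.1), this gives

$$\|R\|\le C\kappa\|(\mathcal N,\mathcal J)\|_1+C\|(\mathcal N,\mathcal J,\Theta_x)\|\le C\min\{\sigma,\mathcal E\}.\tag{3.6}$$

### 3.2. Construction of the approximate solution

Fix $\rho\in C_c^\infty(0,1)$ with $\int\rho=1$ and $\int s\rho(s)\,ds=0$. Define
$$Mf(t):=\int_0^1\rho(s)f(t+hs)\,ds.$$
The function $\rho_1(s)=\int_s^1\rho$ has mean zero on $(0,1)$. Hence, for $i=1,2$,

$$Mf-f=h\int_0^1\rho_1(s)\,\Delta_{hs}f_t\,ds,\qquad\partial_t^iMf=(-h)^{-i}\int_0^1\rho^{(i)}(s)\,\Delta_{hs}f\,ds.\tag{3.7}$$

Let $\bar\theta=\theta_l(1-x)+\theta_rx$, and put
$$g_0=\tfrac34w^3(\theta-\bar\theta),\qquad p=w_t-g_0.$$
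Both functions vanish on $\partial\Omega$, and $p_t=P-\frac94w^2w_t(\theta-\bar\theta)$. By (2.9),

$$p_t+2uw_{tx}-Sw_{xx}=F_1:=F-\tfrac94w^2w_t(\theta-\bar\theta).$$

The residual of the smoothed solution is
$$\mathcal R:=Mp_t+2uMw_{tx}-SMw_{xx}-F_1.$$

**Lemma 3.2.** *For all $t\ge0$ and every smooth expression $\Lambda$,*

$$\|(Mw-w)(t)\|_1+\|(Mp-p)(t)\|+[M\Lambda-\Lambda]_1\le Ch\omega,\tag{3.8}$$

$$[\mathcal R]_1\le Ch\omega.\tag{3.9}$$

*Proof.* Estimate (3.8) follows from (3.7), Proposition 2.4 and (2.6). Next,

$$\mathcal R=(MF_1-F_1)-2\big[M(uw_{tx})-uMw_{tx}\big]+\big[M(Sw_{xx})-SMw_{xx}\big].$$

The function $F_1-\frac12wD$ is a smooth expression, and $D$ does not depend on $t$. So (3.8) controls the first term. For the other two we use

$$M(aq)-aMq=\int_0^1\rho(s)\,\Delta_{hs}a\,\Delta_{hs}q\,ds+(Ma-a)q\tag{3.10}$$

with $(a,q)=(u,w_{tx})$ and $(a,q)=(S,w_{xx})$. In the integral, $[\,|\Delta_{hs}a|_0]_1\le Ch$ and $\|\Delta_{hs}q\|\le C\omega$. In the last term, $\|q\|\le C$. Finally $[\,|Ma-a|_0]_1\le Ch\omega$ by (3.8), since $a$ and $a_x$ are both smooth expressions. $\square$

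The function $Mw$ need not belong to $H^4$, and it need not satisfy the quantum boundary condition. One corrector repairs both defects. Put $\hat S=MS$. Then
$$\hat S\ge c,\qquad\|\hat S\|_2\le C,\qquad|\partial_t^i\hat S|_0\le Ch^{1/2-i}\quad(i=1,2).$$
Let $z(t)\in H^2\cap H^1_0$ solve

$$\hat Sz-\nu z_{xx}=\nu Mw_{xx},\tag{3.11}$$

and set $w^a:=Mw+z$. Equation (3.11) says that $\nu w^a_{xx}=\hat Sz$. Hence $w^a$ is smooth in $t$ with values in $H^4$, and it satisfies $w^a=w$ and $w^a_{xx}=0$ on $\partial\Omega$.

**Lemma 3.3.** *We have*

$$\|z\|_1+\varepsilon\|z_{xx}\|\le C\varepsilon,\qquad\|(z_t,z_{tt})\|\le Ch\omega,\qquad[\nu w^a_{xxxx}-Sz_{xx}]_1\le Ch\omega.$$

*Proof.* A solution $\varphi\in H^2\cap H_0^1$ of $\hat S\varphi-\nu\varphi_{xx}=q$ satisfies
$$\|\varphi\|+\varepsilon\|\varphi_x\|+\varepsilon^2\|\varphi_{xx}\|\le C\|q\|.$$
This gives the first estimate, and also $\|z\|\le Ch^3$.

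By (3.7) and (2.15), $\|\partial_t^iMw_{xx}\|\le Ch^{-i}\omega$ for $i=1,2$. Differentiating (3.11) in time and recalling that $\omega\ge h^{1/2}$, we find

$$\|z_t\|\le C\big(h^2\omega+h^{-1/2}\|z\|\big)\le Ch^2\omega,$$

$$\|z_{tt}\|\le C\big(h\omega+h^{-1/2}\|z_t\|+h^{-3/2}\|z\|\big)\le Ch\omega.$$

Finally,
$$\nu w^a_{xxxx}-Sz_{xx}=(\hat S-S)z_{xx}+2\hat S_xz_x+\hat S_{xx}z.$$
Its $L^2$ norm is at most $C|\hat S-S|_0+C\varepsilon$, and (3.8) applies. $\square$

### 3.3. Higher order estimate

**Proof of Theorem 1.3.** Set

$$\psi=w^\varepsilon-w^a=e+(w-Mw)-z,\qquad\eta=e_t+(p-Mp)-z_t,\qquad\hat g=g_0-Mg_0.$$

Then $\psi_t=\eta+\hat g$, and $\psi=\eta=\psi_{xx}=0$ on $\partial\Omega$. Moreover $\psi\in C(H^4)\cap C^1(H^2)$ and $\eta\in C(H^2)\cap C^1(L^2)$. From (3.5) and the definition of $\mathcal R$,

$$\eta_t+2u\eta_x-S\psi_{xx}+\nu\psi_{xxxx}+b\eta=\hat f+k_x,\qquad k=-2uz_t,$$

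where

$$
\begin{aligned}
\hat f={}&\tfrac34(w^\varepsilon)^3\Theta_t+R+\varepsilon^2Q-\mathcal R-(\nu w^a_{xxxx}-Sz_{xx})\\
&-z_{tt}+2u_xz_t+b(p-Mp-z_t)-2u\hat g_x.
\end{aligned}
$$

We apply Lemma 2.2 with $f_0=0$. Since $g_{0x}$ is a smooth expression, $[\hat g_x]_1\le Ch\omega$. Since $\|g_0\|_2\le C$, we have $\sqrt\nu\|\hat g_{xx}\|\le C\varepsilon$. The other terms are controlled by (2.4), (3.1), (3.6) and Lemmas 3.2–3.3. Altogether,
$$[\ell]_1\le C(h\omega+\sigma).$$

At $t=0$ we have $e=e_t=0$ and $\|\psi_{xx}\|\le C$, so $N(0)\le Ch\omega$. Lemma 2.2 yields $N(t)\le C(h\omega+\sigma)$ for all $t\ge0$. By (3.8) and Lemma 3.3, the same bound holds for $\|(e_t,e_x)\|$.

Now $\mathcal N=(w^\varepsilon+w)e$, $\mathcal J_x=-\mathcal N_t$ and $\|\mathcal J\|\le C\varepsilon$. Therefore

$$E\le Ch\omega+C\kappa E+C(\varepsilon E)^{1/2}.$$

For small $\kappa$ this gives $E\le Ch\omega$, and then $\sigma\le Ch\omega$. Combining this with (3.1) and $\|\Phi\|_3\le C\|\mathcal N\|_1$ proves (1.5). Assertions (i)–(iii) follow from (2.7) and (2.8). $\square$

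## 4. Optimality of the convergence rates

### 4.1. Averages along characteristics

The characteristic speeds $\lambda_\pm=u\pm\sqrt\theta$ satisfy

$$\lambda_++\lambda_-=2u,\quad\lambda_+\lambda_-=-S,\quad\pm\lambda_\pm\ge c,\quad\|\lambda_\pm\|_2\le C,\quad\|\partial_t\lambda_\pm\|_1\le C\beta.$$

For $0\le y\le\frac12$, let $X(t,y)$ solve $X_t=\lambda_+(t,X)$ with $X(0,y)=y$. We take $t_0\in(0,1]$ so small that $X\le\frac34$ for $t\le t_0$. On this time interval $c\le X_y\le C$. The number $t_0$ will be fixed independently of $\varepsilon$, and the constants $c,C$ do not depend on it.

Let $I=(\frac14,\frac12)$. For a bounded kernel $\xi$, which may depend on $(t,y)$, put

$$\langle a,\xi\rangle(t,y):=\int_{-1}^1a\big(t,X(t,y)+hs\big)\,\xi(s)\,ds.$$

For small $h$ this is defined when $y\in I$, and also when $y=0$ and $t\ge t_0/2$. The Cauchy–Schwarz inequality and a change of variables give

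$$
\begin{gathered}
\|\langle a,\xi\rangle\|_{L^2(I)}\le C\|a\|,\qquad|\langle a,\xi\rangle(t,0)|\le Ch^{-1/2}\|a\|,\\
\|\langle a,\xi\rangle\|_{L^2(I)}\le Ch\|a_x\|\quad\text{if }\textstyle\int\xi\,ds=0.
\end{gathered}\tag{4.1}
$$

For a fixed $\xi\in C_c^\infty(-1,1)$, integration by parts in $s$ gives

$$\partial_t\langle a,\xi\rangle=\langle a_t+\lambda_+a_x,\xi\rangle+\langle a,\xi^*\rangle,\qquad\xi^*:=\partial_s\Big[\frac{\lambda_+(t,X+hs)-\lambda_+(t,X)}h\,\xi\Big].\tag{4.2}$$

The kernel $\xi^*$ is uniformly bounded and has mean zero. The identity holds whenever $a\in C(L^2)$ and the distribution $a_t+\lambda_+a_x$ belongs to $L^1_{loc}(L^2)$.

Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$, $\int\zeta=1$ and $\zeta'(0)\ne0$. Its transform $\hat\zeta(\tau)=\int e^{i\tau s}\zeta\,ds$ satisfies $|\hat\zeta(\tau)|\ge\cos1$ for $|\tau|\le1$. We write

$$\langle a\rangle:=\langle a,\zeta''\rangle,\qquad\mathcal T(y):=\int_{t_0/2}^{t_0}\langle w_{xx}\rangle(t,y)\,dt.$$

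The quantity $\mathcal T$ involves only the limit solution, and it bounds the error from below.

**Lemma 4.1.** $\ h\|\mathcal T\|_{L^2(I)}+h^{3/2}|\mathcal T(0)|\le C(\mathcal E+h^2)$.

*Proof.* Let $r=e_t+\lambda_-e_x-\frac34(w^\varepsilon)^3\Theta$, so that $\|r\|\le C\mathcal E$. By (3.5) and (3.6),

$$r_t+\lambda_+r_x=-\nu w^\varepsilon_{xxxx}+\varepsilon^2Q+R_1,\qquad\|R_1\|\le C(1+\beta)\mathcal E.$$

By (2.2) and (2.4), $Q=Q_0+\partial_xQ_1$ with $\|Q_1\|\le C$ and $\|Q_0\|\le C\varepsilon^{-1/2}\le C/h$. Also

$$\nu\langle w^\varepsilon_{xxxx},\zeta\rangle=\tfrac h2\langle w_{xx}\rangle-\tfrac12\langle e_x,\zeta'''\rangle.$$

Thus (4.2) gives

$$\tfrac h2\langle w_{xx}\rangle=-\partial_t\langle r,\zeta\rangle+\langle r,\zeta^*\rangle+\tfrac12\langle e_x,\zeta'''\rangle+\langle R_1+h^3Q_0,\zeta\rangle-h^2\langle Q_1,\zeta'\rangle.$$

Integrate over $[t_0/2,t_0]$ and apply (4.1). $\square$

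To estimate $\mathcal T$ from below, we diagonalize (2.10). The functions $Z_\pm:=v_x+P/\lambda_\mp$ satisfy

$$(\partial_t+\lambda_\pm\partial_x)Z_\pm=\Gamma_\pm:=c_1^\pm P+c_2^\pm v_x+g_x+f/\lambda_\mp,\tag{4.3}$$

where

$$c_1^\pm=\frac{a_1-b}{\lambda_\mp}+(\partial_t+\lambda_\pm\partial_x)\frac1{\lambda_\mp},\qquad c_2^\pm=\frac{a_0+a_2}{\lambda_\mp},\qquad\|c_i^\pm\|_1\le C\beta_1.$$

The oscillation of the data at scale $h$ is measured by

$$\mathcal Z:=\big\|\,n_0\langle D\rangle+S\langle n_{0xx}\rangle+\lambda_+\langle j_{0xx}\rangle\big\|_{L^2(I)},$$

where all factors are evaluated at $(0,y)$.

**Lemma 4.2.** $\ \mathcal E\ge c\,t_0h\big(\mathcal Z-Ct_0^{1/4}\omega\big)-Ch^2$.

*Proof.* For a bounded kernel $\xi$ of mean zero, (4.1) implies

$$\|\langle q,\xi\rangle\|_{L^2(I)}\le CK_h(q),\qquad\|\langle aP,\xi\rangle\|_{L^2(I)}+\|\langle av_x,\xi\rangle\|_{L^2(I)}\le C\|a\|_1\mathbf K(W).$$

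Hence (4.2), (4.3), (2.12) and (2.15) give $\|\partial_t\langle Z_+\rangle\|_{L^2(I)}\le C\beta_1\omega$. By Lemma 2.1,

$$\|\langle Z_+\rangle(t)-\langle Z_+\rangle(0)\|_{L^2(I)}\le Ct_0^{1/4}\omega\qquad(0\le t\le t_0).\tag{4.4}$$

By (2.13), $Z_+(0)\simeq(n_0D+Sn_{0xx}+\lambda_+j_{0xx})/(2w\lambda_-)$. Freezing the Lipschitz coefficients at $y$ costs $O(h)$ in $L^2(I)$, so

$$\|\langle Z_+\rangle(0)\|_{L^2(I)}\ge c\mathcal Z-Ch.\tag{4.5}$$

It remains to pass from $Z_+$ to $w_{xx}$. With $l_\pm=\lambda_\pm(t,X)$, we have

$$
\begin{gathered}
\partial_t\langle w_x\rangle=\langle v_x\rangle+l_+\langle w_{xx}\rangle,\qquad\partial_t\langle w_t\rangle=\langle P\rangle+\langle g\rangle+l_+\langle v_x\rangle,\\
l_-\langle Z_+\rangle=l_-\langle v_x\rangle+\langle P\rangle+O(h).
\end{gathered}
$$

Here and below the remainders are measured in $L^2(I)$. Since $\langle g\rangle=O(h\beta)$, elimination gives

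$$l_+(l_+-l_-)\langle w_{xx}\rangle=l_-\langle Z_+\rangle+(l_+-l_-)\partial_t\langle w_x\rangle-\partial_t\langle w_t\rangle+O(h\beta_1).$$

By (4.1), $\langle w_x\rangle$ and $\langle w_t\rangle$ are $O(h)$. Also $|\partial_tl_\pm|\le C\beta$. Dividing by $l_+(l_+-l_-)$ and integrating by parts in time, we obtain

$$\mathcal T=\int_{t_0/2}^{t_0}\frac{l_-}{l_+(l_+-l_-)}\langle Z_+\rangle\,dt+O(h).$$

The weight lies between $-C$ and $-c$. The claim now follows from (4.4), (4.5) and Lemma 4.1. $\square$

### 4.2. Lower bounds

**Proof of Theorem 1.4.** In this proof the constants may depend on the fixed data.

*Step 1. Oscillating data.* Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline I$, and define $U_0^\varepsilon$ by replacing $j_0$ with
$$j_0^\varepsilon=j_0+d\,h^2\chi(x)\cos(x/h).$$
Then $\|j_0^\varepsilon-j_0\|_2+\varepsilon\|j_0^\varepsilon-j_0\|_3\le Cd$. For a small fixed $d>0$ and all small $\varepsilon$, these data are admissible and satisfy (1.4).

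The averages $\langle D\rangle$, $\langle n_{0xx}\rangle$ and $\langle j_{0xx}\rangle$ tend to zero in $L^2(I)$ by (2.7). On the other hand,
$$\langle(j_0^\varepsilon-j_0)_{xx}\rangle(0,y)=d\,\mathrm{Re}\big(e^{iy/h}\hat\zeta(1)\big).$$
So $\mathcal Z\ge cd$ for small $h$, while $\omega\le C$. Fixing $t_0$ small in Lemma 4.2 gives $\mathcal E\ge c_*h$. This proves (i).

*Step 2. Rough doping profiles.* The profile in (ii) belongs to $C^\alpha$, so $\omega\le Ch^\alpha$. The averages of $D_*$, $n_{0xx}$ and $j_{0xx}$ are $O(h)$, and

$$\langle D-D_*\rangle(0,y)=-d\sum_{k\ge1}2^{-k\alpha}\,\mathrm{Re}\big(e^{i2^ky}(2^kh)^2\hat\zeta(2^kh)\big).$$

Choose $m$ with $\frac12<2^mh\le1$, and integrate against $e^{-i2^my}$ over $I$. The frequency $2^m$ contributes at least $ch^\alpha$ in modulus. Every other frequency $\pm2^k$ is at distance at least $2^{m-1}$ from $2^m$, and $\tau^2\hat\zeta(\tau)$ is bounded. These frequencies therefore contribute $O(h)$ in total.

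Thus $\mathcal Z\ge ch^\alpha$ for small $h$. Fixing $t_0$ small in Lemma 4.2 gives $\mathcal E\ge c_*h^{1+\alpha}$. This proves (ii).

*Step 3. The corner singularity.* At $t=0$ the functions $v_x$ and $P$ are continuous on $\overline\Omega$, by (2.13). Since $2wP=n_{tt}-2w_t^2-\frac32n^2\theta_t$, we have
$$2\sqrt{n_l}\,P(0,0)=\mathcal B(U_0)\ne0.$$

The boundary condition for (4.3) is $Z_+=Z_-$. Follow a characteristic backwards in time, changing family when it meets $\partial\Omega$. Then $Z_\pm(t,x)$ equals the initial value at the foot of this path plus the integral of the corresponding $\Gamma_\pm$ along it. This representation holds for data and sources in $\mathcal H_2$. By Lemma 2.3 and density, it holds almost everywhere for our solution.

The representation is a linear Volterra system for $(Z_+,Z_-)$. Its coefficients and its source are bounded in $L^\infty(\Omega)$ by the integrable function $C\beta_1$. Its solution is unique in $L^\infty(0,t_0;L^2)$, and Picard iteration also converges in $L^\infty((0,t_0)\times\Omega)$. Hence $Z_\pm$ are bounded, and
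$$\int_0^{t_0}|\Gamma_\pm|_0\,dt\le Ct_0^{1/4}.$$

Let $Z_\pm^0$ denote the values of the initial functions at $x=0$. Below, $o(1)$ refers to $t_0\to0$ and is uniform for $t\le t_0$ and $0<x<2X(t,0)$. The representation gives

$$Z_-=Z_-^0+o(1),\qquad Z_+=\begin{cases}Z_-^0+o(1),&x<X(t,0),\\ Z_+^0+o(1),&x>X(t,0).\end{cases}$$

By (2.9),
$$Sw_{xx}=\frac{\lambda_+^2Z_--\lambda_-^2Z_+}{\lambda_+-\lambda_-}-F,$$
and $S$, $\lambda_\pm$, $F$ are continuous. Therefore $w_{xx}=q_L+o(1)$ to the left of the curve $x=X(t,0)$, and $w_{xx}=q_R+o(1)$ to its right. The two constants satisfy

$$q_L-q_R=\frac{\lambda_-^2(Z_+^0-Z_-^0)}{S(\lambda_+-\lambda_-)}\bigg|_{(0,0)}=-\frac{P(0,0)}{\lambda_+(0,0)^2}\ne0.$$

It follows that, uniformly for $h<X(t_0/2,0)$,

$$\mathcal T(0)=\frac{t_0}2\big[(q_L-q_R)\zeta'(0)+o(1)\big].$$

Fix $t_0$ so small that the bracket stays away from zero. Lemma 4.1 then gives $\mathcal E\ge ch^{3/2}-h^2\ge c_*\varepsilon$ for small $\varepsilon$. This proves (iii). $\square$

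## 5. Appendix

**Proof of Lemma 2.3.** The system is equivalent to the Dirichlet problem for

$$\psi_{tt}+2u\psi_{tx}-S\psi_{xx}+b\psi_t=a_0\psi_x.\tag{5.1}$$

*Existence and decay.* We use Galerkin approximations in the basis $\{\sin k\pi x\}$. The multipliers in Lemma 2.2 belong to the Galerkin space, so that lemma applies to the approximations. Taking $\nu=0$ and $f_0=a_0\psi_x$ gives the decay in $\mathcal H_1$.

Testing (5.1) with $\psi_{xx}$ and with $\psi_{tt}$, and using $|a_0|_0\le C\kappa$, shows that

$$c\|(\psi,\psi_t)\|_{\mathcal H_2}\le\|(\psi_{tt},\psi_{tx})\|\le C\|(\psi,\psi_t)\|_{\mathcal H_2}.\tag{5.2}$$

The function $\psi_t$ solves (5.1) with the right side replaced by
$$f_0=(a_0-2u_t)\psi_{tx}+a_{0t}\psi_x+S_t\psi_{xx}-b_t\psi_t.$$
By (2.11) and (5.2), $\|f_0\|\le C\beta\|(\psi_{tt},\psi_{tx})\|$. Lemma 2.2 and (5.2) now give the decay in $\mathcal H_2$. Integrating (5.2) in time gives the bound on $\Sigma(t,s)-I$.

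Passing to the limit produces solutions for data in $\mathcal H_2$. By density we obtain $C(\mathcal H_1)$ solutions for data in $\mathcal H_1$.

*Uniqueness.* Let $(\psi,\psi_t)\in C(\mathcal H_1)$ solve (5.1) with zero data at time $s$, and extend it by zero to earlier times. Dividing by $S$, we can write

$$\psi_{xx}=\partial_t\big(S^{-1}\psi_t+2uS^{-1}\psi_x\big)+r,\qquad r\in L^2_{loc}(L^2).$$

Let $J_\tau$ be a time mollifier of width $\tau$ that uses only past values. Then $J_\tau\psi$ is smooth in time with values in $H^2\cap H_0^1$, and it has zero data.

We use Friedrichs' lemma in the following form: if $a\in W^{1,1}_{loc}(L^\infty)$ and $q\in C(L^2)$, then $\partial_t[J_\tau(aq)-aJ_\tau q]\to0$ in $L^1_{loc}(L^2)$. Indeed, this expression is locally bounded by $C\|a_t\|_{L^1(L^\infty)}\|q\|_{L^\infty(L^2)}$, and it tends to zero for smooth $q$.

Thus $J_\tau\psi$ solves (5.1) with an additional source that tends to zero in $L^1_{loc}(L^2)$. Lemma 2.2 gives $\psi=0$. Uniqueness implies both the evolution property and Duhamel's formula. $\square$

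## References

[1] P. Antonelli, Y. Cacchiò, The zero capillarity limit for the Euler–Korteweg system with no-flux boundary conditions, arXiv:2510.27682.

[2] C. Audiard, M.-A. Vassenet, On the zero capillarity limit for the Euler–Korteweg system, arXiv:2502.10034.

[3] J. Bergh, J. Löfström, *Interpolation Spaces. An Introduction*, Springer, 1976.

[4] S. Bian, L. Chen, M. Dreher, Boundary layer analysis in the semiclassical limit of a quantum drift–diffusion model, *J. Differential Equations* 253 (2012), 356–377.

[5] J. L. Bona, R. Smith, The initial-value problem for the Korteweg–de Vries equation, *Philos. Trans. Roy. Soc. London Ser. A* 278 (1975), 555–601.

[6] P. Brenner, V. Thomée, L. B. Wahlbin, *Besov Spaces and Applications to Difference Methods for Initial Value Problems*, Lecture Notes in Math. 434, Springer, 1975.

[7] P. Constantin, W. E, E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, *Comm. Math. Phys.* 165 (1994), 207–209.

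[8] C. L. Gardner, The quantum hydrodynamic model for semiconductor devices, *SIAM J. Appl. Math.* 54 (1994), 409–427.

[9] H. Hu, K. Zhang, Stability and semi-classical limit in a semiconductor full quantum hydrodynamic model with non-flat doping profile, arXiv:1706.01621.

[10] J. Ling, H. Wen, X. Zhao, Vanishing capillary limit for compressible Navier–Stokes–Korteweg system in a bounded interval with large initial data, arXiv:2608.05849.

[11] S. Nishibata, M. Suzuki, Initial boundary value problems for a quantum hydrodynamic model of semiconductors: asymptotic behaviors and classical limits, *J. Differential Equations* 244 (2008), 836–874.

[12] S. Nishibata, M. Suzuki, Asymptotic stability of a stationary solution to a thermal hydrodynamic model for semiconductors, *Arch. Ration. Mech. Anal.* 192 (2009), 187–215.

[13] X. Pu, B. Guo, Global existence and semiclassical limit for quantum hydrodynamic equations with viscosity and heat conduction, arXiv:1504.05304.

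[14] S. Ra, H. Hong, Relaxation-time limits of global solutions in full quantum hydrodynamic model for semiconductors, *Appl. Math.* 69 (2024), 113–137.
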